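\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp bounds for clique immersions in $K_{s,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph contains a \emph{strong immersion} of $K_k$ if some $k$ of its vertices are pairwise joined by edge-disjoint paths whose interiors avoid these $k$ vertices. Liu, Wang and Yang proved that, for fixed $s$ and $t$, a $K_{s,t}$-free graph of average degree $d$ has a clique immersion of order $(1-o(1))d$, and they asked for a better error term. We find a strong immersion of order $(1-C(t/d)^{1/(s-1)})d$ for all $d$ and all $2\le s\le t$, where $C$ is an absolute constant. This error term has the right order when $s=2$, when $t\ge\log d$, and for fixed $t>(s-1)!$. Under a minimum degree condition the error disappears: every $K_{s,t}$-free graph of minimum degree $d\ge C^{s-1}t$ contains a strong immersion of $K_{d+1}$. More generally, this exact conclusion holds for large $d$ whenever the sets of $O(d)$ vertices have edge expansion $\Omega(d)$.
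\end{abstract}

\section{Introduction}

Hadwiger's conjecture predicts a $K_k$-minor in every graph of chromatic number $k$, and Haj\'os's conjecture predicts even a subdivision of $K_k$. The latter was refuted by Catlin \cite{cat}, and a counterexample to the former was recently announced \cite{oai}. Much larger cliques can be found than in general graphs once a bipartite subgraph is forbidden. K\"uhn and Osthus \cite{ko} showed that $K_{s,t}$-free graphs have clique minors whose order is superlinear in the average degree, and Liu and Montgomery \cite{lm} found clique subdivisions of linear order in $C_4$-free graphs.

Our subject is the corresponding problem for immersions. A \emph{$K_k$-immersion} consists of $k$ \emph{branch vertices} together with edge-disjoint paths, one joining each pair of them. It is \emph{strong} if no branch vertex is interior to one of the paths. The following conjecture is due to Lescure and Meyniel; Abu-Khzam and Langston \cite{al} posed it without the word ``strong''.

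\begin{conj}[\cite{les}]\label{conj}
Every graph $G$ contains a strong immersion of $K_{\chi(G)}$.
\end{conj}

See \cite{dah,dw} for recent work on graphs with independence number two. In general graphs, DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide \cite{devos} proved that minimum degree $200k$ forces a strong $K_k$-immersion. Dvo\v{r}\'ak and Yepremyan \cite{dy} lowered this to $11k+7$, and Gauthier, Le and Wollan \cite{glw} to $7k+7$ for immersions that need not be strong. Minimum degree $k-1$ is not enough when $k$ is large \cite{devos}. Liu, Wang and Yang showed that it is asymptotically enough if a complete bipartite subgraph is excluded.

\begin{theorem}[\cite{lwy}]\label{thm-lwy}
For fixed $s,t\ge2$, every $K_{s,t}$-free graph of average degree $d$ has a clique immersion of order $(1-o(1))d$ as $d\to\infty$.
\end{theorem}

They raised the problem of improving the error term. Our first result does so for all values of the parameters.

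\begin{theorem}\label{thm-avg}
There is an absolute constant $C$ such that, for all integers $2\le s\le t$ and all $d>0$, every $K_{s,t}$-free graph of average degree at least $d$ contains a strong clique immersion of order at least
\[
\Big(1-C\,(t/d)^{1/(s-1)}\Big)d .
\]
\end{theorem}

For example, the order is $d-O(t)$ in $K_{2,t}$-free graphs and $d-O(\sqrt d)$ in $K_{3,3}$-free graphs. By Proposition~\ref{prop-avg}, the error term is optimal up to an absolute constant factor (and an additive $1$) if $s=2$ or $t\ge\log d$. It is optimal up to a factor depending on $s$ and $t$ if $t>(s-1)!$. We do not prove optimality for the remaining pairs, such as $s=t=4$, where our construction would need graphs attaining the K\H{o}v\'ari--S\'os--Tur\'an bound.

If the minimum degree is $d$, no error term is needed.

\begin{theorem}\label{thm-min}
There is an absolute constant $C$ such that, for all integers $2\le s\le t$ and $d\ge C^{s-1}t$, every $K_{s,t}$-free graph of minimum degree at least $d$ contains a strong immersion of $K_{d+1}$.
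\end{theorem}

No $d$-regular graph contains a larger clique immersion. The threshold on $d$ must also be linear in $t$ and exponential in $s$, by Proposition~\ref{prop-min}. Since $G$ has a subgraph of minimum degree at least $\chi(G)-1$, Conjecture~\ref{conj} holds for every $K_{s,t}$-free graph with $\chi(G)>C^{s-1}t$.

Theorem~\ref{thm-min} is a special case of a result with no forbidden subgraph.

\begin{theorem}\label{thm-sse}
For every $\gamma>0$ there are $K$ and $d_0$ such that the following holds for all integers $d\ge d_0$. Let $G$ have minimum degree at least $d$, and suppose that at least $\gamma d|Z|$ edges leave every set $Z\subseteq V(G)$ with $|Z|\le Kd$. Then $G$ contains a strong immersion of $K_{d+1}$.
\end{theorem}

Thus large minimum degree $d$ can fail to force $K_{d+1}$ only in the presence of a nearly isolated set of $O(d)$ vertices. Our method does not handle such sets, and we do not settle Conjecture~\ref{conj} in general.

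\medskip

The proof in \cite{lwy} finds short paths one at a time in a sublinear expander. We find the paths in large batches by network flows, so their lengths play no role. Different batches are kept edge-disjoint by cutting an expander into $\Omega(d)$ sparse expanders, using the theorem of Marcus, Spielman and Srivastava \cite{mss}. Several ingredients have earlier sources. Broder, Frieze and Upfal \cite{bfu} split an expander and used flows to spread out the ends of the required paths. Linking terminals through a clique is an idea of Robertson and Seymour \cite{rs}. That mild expansion gives small effective resistance was shown by Alev, Anari, Lau and Oveis Gharan \cite{aalo}.

\medskip

Section~\ref{sec-pre} collects tools, states the main lemma and outlines the proof. The main lemma is proved in Section~\ref{sec-embed} and applied in Section~\ref{sec-branch}. Section~\ref{sec-sharp} contains the constructions.

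\section{Preliminaries and notation}\label{sec-pre}

Graphs are finite, simple and non-empty, and logarithms are natural. We write $|G|$ for the order of $G$, $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. Let $\partial_G(X)=e(X,V(G)\setminus X)$, and let $\deg(v,X)$ be the number of neighbours of $v$ in $X$. For a function $a$ on vertices, $a(X)=\sum_{v\in X}a(v)$.

We use the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{kst} in the following form. If $G$ is $K_{s,t}$-free and $A,B\subseteq V(G)$ are any sets, then
\begin{equation}\label{eq-kst}
\sum_{v\in B}\deg(v,A)\le t^{1/s}|A||B|^{1-1/s}+s|B|.
\end{equation}
Indeed, $\sum_{v\in B}\binom{\deg(v,A)}{s}\le t\binom{|A|}{s}$, so $\sum_{v\in B}\max\{\deg(v,A)-s,0\}^s\le t|A|^s$, and H\"older's inequality applies. Now suppose that $2\le s\le t$ and $\rho:=(t/d)^{1/(s-1)}\le1/10$. Then $s\le t=\rho^{s-1}d\le\rho d$, and \eqref{eq-kst} with $A=B=Z$ gives
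\begin{equation}\label{eq-sparse}
e(Z)\le d|Z|/10\qquad\text{whenever }|Z|\le d/(100\rho).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-min} from Theorem~\ref{thm-sse}]
We have $\rho\le1/C$ and $d\ge C$. By \eqref{eq-sparse}, every set $Z$ of at most $Cd/100$ vertices satisfies $\partial(Z)\ge d|Z|-2e(Z)\ge4d|Z|/5$. For large $C$, Theorem~\ref{thm-sse} applies with $\gamma=4/5$.
\end{proof}

We need two results on immersions in general graphs.

\begin{lemma}[\cite{devos}]\label{lem-dense}
A graph with $n$ vertices and at least $2cn^2$ edges contains a clique immersion of order at least $c^2n$ in which every path has length two.
\end{lemma}

\begin{lemma}[\cite{dy}]\label{lem-dy}
A graph of minimum degree at least $11k+7$ contains a strong $K_k$-immersion.
\end{lemma}

Given $a,b:V(F)\to\mathbb Z_{\ge0}$, an \emph{$(a,b)$-linkage} in a graph $F$ is a family of edge-disjoint paths of which exactly $a(v)$ start at $v$ and at most $b(v)$ end at $v$, for each $v$. Paths of length zero are allowed and may be repeated. The integral max-flow min-cut theorem gives the following.

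\begin{lemma}\label{lem-flow}
If $a(Z)\le\partial_F(Z)+b(Z)$ for all $Z\subseteq V(F)$, then $F$ has an $(a,b)$-linkage.
\end{lemma}

Finally, a sum $Y$ of independent random variables with values in $[0,c]$ satisfies, for $\lambda>0$, the Chernoff bounds
\begin{equation}\label{eq-chernoff}
\mathbb P(Y\ge2\mathbb EY+\lambda)\le e^{-\lambda/c}\qquad\text{and}\qquad\mathbb P(Y\le\mathbb EY/2)\le e^{-\mathbb EY/(8c)}.
\end{equation}

\subsection{Sublinear edge expanders}

Our expanders are an edge variant of those of Koml\'os and Szemer\'edi \cite{ks}, with a polynomial rate of decay as in \cite{aalo}.

\begin{defn}
Let $D,N\ge1$. A graph $H$ is a \emph{$(D,N)$-expander} if $|H|>N$ and every $Z\subseteq V(H)$ with $|Z|\le|H|/2$ satisfies
\[
\partial_H(Z)\ge D\min\{|Z|,\,N^{1/4}|Z|^{3/4}\}.
\]
\end{defn}

\begin{lemma}\label{lem-extract}
Let $D,N\ge1$ and let $Y\subseteq V(G)$ be non-empty with $\partial_G(Y)\le D|Y|$. If $\partial_G(Z)\ge20D|Z|$ for all $Z\subseteq Y$ with $|Z|\le N$, then $G[Y]$ contains a $(D,N)$-expander.
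\end{lemma}

\begin{proof}
Suppose not, and start with the partition $\{Y\}$. While some part $P$ has more than $N$ vertices, choose a set $Z$ with $|Z|\le|P|/2$ that violates the expansion condition in $G[P]$. Replace $P$ by $Z$ and $P\setminus Z$, and charge the edges between them equally to the vertices of $Z$. Each of these vertices pays at most $D\min\{1,(N/|Z|)^{1/4}\}$.

The successive sets $Z$ containing a given vertex at least halve in size, and only the last can have size at most $N$. So a vertex pays at most $D(1+\sum_{i\ge0}2^{-i/4})<8D$ in total. Summing $\partial_G(P)$ over the final parts gives $20D|Y|\le16D|Y|+\partial_G(Y)$, a contradiction.
\end{proof}

Our main lemma says that any set of vertices of sufficient degree that is well attached to an expander can serve as the set of branch vertices.

\begin{lemma}\label{lem-main}
For every $M\ge1$ there is $K_0=K_0(M)$ such that the following holds whenever $D\ge K_0$, $N\ge K_0D$ and $k^2\le MD^2$. Let $T$ be a set of $k$ vertices of degree at least $k-1$ in a graph $G$, and let $H\subseteq G-T$ be a $(D,N)$-expander. Suppose that
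\begin{equation}\label{eq-cut}
\partial_{G-T}(Z)\ge4\min\{e(T,Z),\,k^2\}
\end{equation}
for every $Z\subseteq V(G)\setminus T$ with $|Z\cap V(H)|\le|H|/2$. Then $G$ contains a strong $K_k$-immersion whose set of branch vertices is $T$.
\end{lemma}

\subsection{Outline of the proof}

To prove Lemma~\ref{lem-main}, we cut $H$ into $\Omega(D)$ edge-disjoint \emph{layers}, each of which can carry a flow between any two small sets of equal size. A flow does not let us decide which source is joined to which sink. However, if the sources are the leaves of a star, then its centre is joined to many distinct sinks, whatever the flow does. In this way we immerse a dense simple graph in $H$. That graph contains a bounded number of \emph{switches}, inside which prescribed pairs can be linked. For each non-adjacent pair in $T$, further flows then bring both of its vertices to the same switch.

It remains to choose $T$. For Theorem~\ref{thm-avg} we pass to a minimal dense subgraph and take its vertices of largest degree. For Theorem~\ref{thm-sse} we cannot pass to a subgraph, because every edge at a branch vertex may be needed. We instead build a nested sequence of sets, one for each scale of cut size, and choose $T$ at random in the innermost set.

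\section{Embedding immersions through an expander}\label{sec-embed}

The layers come from the following lemma, whose proof is postponed to Section~\ref{sec-split}.

\begin{lemma}\label{lem-split}
Let $H$ be a $(D,N)$-expander and let $R\le10^{-6}D$ be a power of two. Then $H$ has $R$ edge-disjoint spanning subgraphs $F$, each satisfying $\partial_F(Z)\ge\partial_H(Z)/(2R)$ for all $Z\subseteq V(H)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-main}]
Write $V=V(H)$ and $n=|H|$. Let $\ell$ be the least power of two with $\ell\ge10^{17}M$, and let $r$ be the power of two with $16r\le10^{-6}D<32r$. Put
\[
p=\frac{r}{2^9\ell},\qquad q=2^{13}\ell^3,\qquad j=\frac rq .
\]
If $K_0$ is large, then $p$ and $j$ are even integers and
\begin{equation}\label{eq-par}
k^2\le qp^2=\ell r^2/32,\qquad n>N\ge4\ell r,\qquad jN\ge\ell r^2 .
\end{equation}
Apply Lemma~\ref{lem-split} with $R=16r$ and call the resulting subgraphs \emph{layers}. Every layer $F$ satisfies
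\begin{equation}\label{eq-layer}
\partial_F(Z)\ge\partial_H(Z)/(32r)\ge\min\{|Z|,\,n-|Z|,\,N\}\qquad\text{for all }Z\subseteq V.
\end{equation}

\begin{claim}\label{cl-move}
If $a,b:V\to\{0,\dots,i\}$ and $a(V)\le\min\{b(V),iN\}$, then the union of any $i$ layers contains an $(a,b)$-linkage.
\end{claim}

Indeed, $a(Z)-b(Z)$ is at most each of $i|Z|$, $iN$ and $b(V\setminus Z)\le i(n-|Z|)$, so the claim follows from \eqref{eq-layer} and Lemma~\ref{lem-flow}. Each use of layers below takes new ones.

\medskip\noindent\textbf{Step 1: a dense auxiliary graph.}
The union of $2r$ layers has minimum degree at least $2r$. In it we choose $r$ groups of $\ell$ stars, each star having $r$ leaves. All the stars are to be edge-disjoint, and stars in the same group are to have disjoint sets of leaves; centres may coincide. This can be done greedily. At any stage, the number of ordered pairs $(x,y)$ such that $xy$ is an unused edge and $y$ is not yet a leaf in the current group is at least $2r(n-\ell r)-2\ell r^2\ge rn$. Hence some $x$ can be the centre of the next star.

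Fix $B\subseteq V$ with $|B|=\ell r$. For each group, use Claim~\ref{cl-move} in one layer to link its $\ell r$ leaves bijectively to $B$. Define a bipartite graph $J$ whose classes are the set of stars and $B$, by joining a star to $y\in B$ if one of its leaves was linked to $y$ in the linkage of its group. Then $J$ is simple and $r$-regular, with $2\ell r$ vertices and $\ell r^2$ edges.

Each edge of $J$ corresponds to a trail in $H$ from the centre of a star to a vertex of $B$, and these trails are edge-disjoint. Therefore edge-disjoint trails in $J$ with ends in $B$ give edge-disjoint trails in $H$ with the same ends, inside the $3r$ layers used so far.

\medskip\noindent\textbf{Step 2: switches.}
By Lemma~\ref{lem-dense} with $c=1/(16\ell)$, every spanning subgraph of $J$ with at least $\ell r^2/2$ edges contains a $K_{4p}$-immersion with fewer than $16p^2$ edges. As $16p^2q=\ell r^2/2$, we can find $q$ edge-disjoint immersions of this kind. Call them \emph{switches}.

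Partition the branch vertices of a switch into sets $P,P',Q$ of sizes $p,p,2p$. For each $(x,x')\in P\times P'$, call the first edge of the path from $x$ to $x'$ a \emph{port}. Its \emph{root} is $x$, and its \emph{position} is its end in $B$, which may be $x$ itself. Each switch has $p^2$ ports. Since $J$ is $r$-regular, each vertex is the position of at most $r$ ports in total.

\begin{claim}\label{cl-switch}
Given disjoint pairs of ports of one switch, there are edge-disjoint trails in that switch joining the two positions in each pair.
\end{claim}

To see this, first go from each position to the root, along the port if necessary. This deals with the pairs whose roots are equal. The other pairs form a loopless multigraph on $P$ of maximum degree at most $p$. Greedily give it a proper edge-colouring with the $2p$ elements of $Q$ as colours. For an edge $xy$ of colour $z$, use the paths of the switch from $x$ to $z$ and from $z$ to $y$. This proves the claim.

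\medskip\noindent\textbf{Step 3: spreading ports and terminals.}
Apply Claim~\ref{cl-move} in $r$ layers, with $a(v)$ the number of ports positioned at $v$ and with $b\equiv j$. This is allowed by \eqref{eq-par}. Each port receives a path from its position to a vertex that we call its \emph{end}, and each vertex is the end of at most $j$ ports.

Every $u\in T$ has at least as many neighbours outside $T$ as non-neighbours in $T\setminus\{u\}$. So for each ordered pair $(u,v)$ of distinct non-adjacent vertices of $T$ we can choose a neighbour $x_{uv}\notin T$ of $u$, with all the edges $ux_{uv}$ distinct. Call the $x_{uv}$ \emph{terminals}, counted with multiplicity, and let $\tau(x)$ be the number of terminals at $x$. Then $\tau(Z)\le\min\{e(T,Z),k^2\}$ for all $Z\subseteq V(G)\setminus T$.

Reserve $r$ layers for Step 4. Let $G'$ be $G-T$ without the edges of the $4r$ used and $r$ reserved layers. As $11r$ layers remain, \eqref{eq-layer} gives $\partial_{G'}(Z)\ge\partial_{G-T}(Z)/4$ for all $Z$. Consequently
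\[
\tau(Z)\le\partial_{G'}(Z)+j|Z\cap V|\qquad\text{for all }Z\subseteq V(G').
\]
This follows from \eqref{eq-cut} if $|Z\cap V|\le n/2$, and from $jn/2\ge k^2$ otherwise. By Lemma~\ref{lem-flow}, there are edge-disjoint paths in $G'$ that take each terminal to a vertex of $V$, its \emph{end}, so that each vertex is the end of at most $j$ terminals.

\medskip\noindent\textbf{Step 4: connecting.}
By \eqref{eq-par}, we can distribute the pairs $\{x_{uv},x_{vu}\}$ among the switches, at most $p^2/2$ pairs to each. Give each switch $j$ of the $r=qj$ reserved layers. Apply Claim~\ref{cl-move} in these layers, with $a$ counting the ends of the terminals assigned to the switch and $b$ counting the ends of its ports. Here $a,b\le j$ and $a(V)\le p^2=b(V)\le jN$.

Together with the paths of Step 3, this leads the terminals to the positions of distinct ports of their switches. Claim~\ref{cl-switch} and Step 1 now complete a trail from $x_{uv}$ to $x_{vu}$ for each pair. These trails are edge-disjoint and lie in $G-T$. Shorten them to paths and add the edges $ux_{uv}$ and $vx_{vu}$. With the edges of $G[T]$, they form the required strong immersion.
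\end{proof}

\subsection{Proof of Lemma~\ref{lem-split}: finding layers}\label{sec-split}

Let $\cL_F$ be the Laplacian of a graph $F$, so that $f^{\mathsf T}\cL_Ff=\sum_{xy\in E(F)}(f(x)-f(y))^2$. If $F$ is connected, the \emph{effective resistance} between $u$ and $v$ is $f(u)-f(v)$, where $\cL_Ff=\one_u-\one_v$. Equivalently, it is $(\one_u-\one_v)^{\mathsf T}\cL_F^{-1}(\one_u-\one_v)$, with the inverse taken on the space of vectors with sum zero. We write $A\succeq A'$ if $A-A'$ is positive semidefinite.

The next proof adapts the level-set argument of \cite{aalo}. We count vertices instead of volume, which is possible because the graph is simple.

\begin{lemma}\label{lem-res}
All effective resistances in a $(D,N)$-expander $H$ are at most $200/D$.
\end{lemma}

\begin{proof}
The graph $H$ is connected. Let $\cL_Hf=\one_u-\one_v$, list the values of $f$ with multiplicity as $f_1\ge\dots\ge f_n$, and put $h=\lfloor n/2\rfloor+1$. For real $\theta$ let $Z_\theta=\{x:f(x)>\theta\}$. Summing $\cL_Hf$ over $Z_\theta$ shows that the drops of $f$ along the edges leaving $Z_\theta$, which are all positive, add up to at most $1$.

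Let $k\le n/2$ be a power of two, let $m=Dk^{3/4}$, and let $I$ be the open interval $(f_{\min\{2k,h\}},f_k)$. For $\theta\in I$ we have $k\le|Z_\theta|\le n/2$, so at least $m$ edges leave $Z_\theta$. At least $m/2$ of them have drop less than $2/m$, and these edges cover at least $\sqrt m$ vertices. Taking $\theta$ to be the midpoint, we see that every open subinterval of $I$ of length $4/m$ contains at least $\sqrt m$ of the values. Since $I$ contains fewer than $k$ values, its length is at most
\[
\frac4m\Big(1+\frac{k}{\sqrt m}\Big)\le\frac{8}{D}\,k^{-1/8}.
\]
Summing over $k=1,2,4,\dots$ gives $f_1-f_h\le100/D$. The same argument for $-f$ gives $f_{\lceil n/2\rceil}-f_n\le100/D$. As $f_h\le f_{\lceil n/2\rceil}$, we obtain $f_1-f_n\le200/D$.
\end{proof}

\begin{theorem}[{\cite[Corollary 1.5]{mss}}]\label{thm-mss}
Suppose that finitely many vectors $w_i$ satisfy $\sum_iw_iw_i^*=I$ and $\|w_i\|^2\le\delta$. Then the indices can be partitioned into two sets $S$, each with $\|\sum_{i\in S}w_iw_i^*\|\le(1/\sqrt2+\sqrt\delta)^2$.
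\end{theorem}

We apply this theorem repeatedly, which is a known device; see for example \cite{ho}.

\begin{proof}[Proof of Lemma~\ref{lem-split}]
Let $F$ be a connected graph with all effective resistances at most $\delta\le1$. Apply Theorem~\ref{thm-mss} to the vectors $\cL_F^{-1/2}(\one_x-\one_y)$, $xy\in E(F)$, in the space of vectors with sum zero. The upper bound for one part is a lower bound for the other. So $F$ splits into two spanning subgraphs $F'$, each with
\begin{equation}\label{eq-half}
\cL_{F'}\succeq\big(\tfrac12-\sqrt{2\delta}-\delta\big)\cL_F\succeq\tfrac12\big(1-5\sqrt\delta\big)\cL_F .
\end{equation}
Put $\delta_i=200\cdot2^i/D$ and $\alpha_i=1-5(\sqrt{\delta_1}+\dots+\sqrt{\delta_i})$. If $2^i\le R$, then $\alpha_i\ge1-20\sqrt{\delta_i}\ge1/2$.

We show by induction that, for $2^i\le R$, the graph $H$ splits into $2^i$ spanning subgraphs $F$ with $\cL_F\succeq\alpha_i2^{-i}\cL_H$. This is trivial for $i=0$. Any such $F$ is connected, and by Lemma~\ref{lem-res} its effective resistances are at most $\delta_{i+1}$. So \eqref{eq-half} gives the next case, because $\alpha_i(1-5\sqrt{\delta_{i+1}})\ge\alpha_{i+1}$. When $2^i=R$, evaluate the quadratic forms at the indicator vector of $Z$.
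\end{proof}

\section{Choosing the branch vertices}\label{sec-branch}

\subsection{Average degree: proof of Theorem~\ref{thm-avg}}

Let $C$ be large and let $\rho=(t/d)^{1/(s-1)}$. We may assume that $\rho<1/C$. Then $\rho d\ge t\ge s\ge2$, and in particular $d>C$. Put
\[
N=\frac{d}{400\rho}\ge\frac{Cd}{400},\qquad k=\lceil(1-C\rho)d\rceil\le d .
\]
By \eqref{eq-sparse}, the given graph has more than $4N$ vertices. Following an idea of Mader \cite{mader}, let $G$ be an induced subgraph of it with the least order $n$ subject to $n\ge N$ and $e(G)\ge dn/2-6d^2$. Then $n>4N$, as otherwise \eqref{eq-sparse} would give $n\le15d<N$. By minimality, $e(X)<d|X|/2-6d^2$ for every proper subset $X$ of $V(G)$ with $|X|\ge N$. This has two consequences.
\begin{itemize}
\item[\textbf{A1}] If $|Z|\le N$, then $\partial_G(Z)\ge2d|Z|/5$.
\item[\textbf{A2}] If $S,Z,Z'$ partition $V(G)$, with $|S|\le2d$ and $|Z|,|Z'|\ge N$, then $e(Z,Z')\ge5d^2$.
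\end{itemize}
For \textbf{A1}, note that $e(Z)+\partial_G(Z)=e(G)-e(V(G)\setminus Z)\ge d|Z|/2$, and use \eqref{eq-sparse}. For \textbf{A2}, note that $e(Z,Z')\ge e(G)-e(S\cup Z)-e(S\cup Z')\ge6d^2-d|S|/2$.

Let $T$ consist of $k$ vertices of largest degree in $G$, and let $W=\{v\notin T:\deg(v,T)>d/20\}$.

\begin{claim}
We have $|W|\le d/20$, and every vertex of $T$ has degree at least $k-1$ in $G-W$.
\end{claim}

\begin{proof}
By \eqref{eq-kst}, $d|W|/20\le t^{1/s}d|W|^{1-1/s}+\rho d|W|$. Hence
\[
|W|\le40^st=40(40\rho)^{s-1}d\le1600\rho d\le d/20 .
\]
Since $n>d/(100\rho)$, we have $t/n\le100\rho^s$. So \eqref{eq-kst} with $A=T$ and $B=V(G)$ shows that the degrees of the vertices in $T$ add up to at most $(d(t/n)^{1/s}+s)n\le11\rho dn$. All the degrees add up to at least $dn-12d^2\ge(1-1200\rho)dn$. Thus some vertex outside $T$, and hence every vertex of $T$, has degree at least $(1-1211\rho)d$ in $G$. In $G-W$ its degree is at least $(1-2811\rho)d\ge k-1$.
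\end{proof}

Let $G'=G-(T\cup W)$. Each vertex of $G'$ has at most $d/10$ neighbours in $T\cup W$. So by \textbf{A1}, every $Z\subseteq V(G')$ with $|Z|\le N$ satisfies
\begin{equation}\label{eq-small}
\partial_{G'}(Z)\ge3d|Z|/10\ge4e(T,Z).
\end{equation}
By Lemma~\ref{lem-extract} with $Y=V(G')$, the graph $G'$ contains a $(D,N)$-expander $H$ with $D=d/100$.

We verify \eqref{eq-cut} in the graph $G-W$. Let $Z\subseteq V(G')$ contain at most half of $V(H)$, so that $Z'=V(G')\setminus Z$ has more than $N/2$ vertices. If $|Z|\le N$, use \eqref{eq-small}. If $|Z'|\le N$, then \eqref{eq-small} applied to $Z'$ gives $\partial_{G'}(Z)\ge3dN/20\ge4k^2$. Otherwise \textbf{A2} gives $\partial_{G'}(Z)\ge5d^2\ge4k^2$. For large $C$, Lemma~\ref{lem-main} with $M=10^4$ now yields a strong $K_k$-immersion.\qed

\subsection{Minimum degree: proof of Theorem~\ref{thm-sse}}

Assume that $\gamma\le1$. Let $M=(40/\gamma)^2$ and $K=\max\{K_0(M),10^7/\gamma^2\}$, and let $d$ be large in terms of $\gamma$. Put $N=Kd$ and $D=\gamma d/20$. Call a vertex set \emph{large} if it has more than $N$ elements. The set $V(G)$ is large, since no edge leaves it. By Lemma~\ref{lem-dy}, we may assume that every subgraph of $G$ has a vertex of degree at most $12d$. Hence $e(Z)\le12d|Z|$ for all $Z$.

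\subsubsection{Nested sets with small boundary}

Choose $h$ with $1000d^2\le2^h<2000d^2$, and let $X_0=V(G)$. For $i=1,\dots,h$, let $X_i$ be an inclusion-minimal large subset of $X_{i-1}$ with $\partial(X_i)\le2^i$. It exists because $X_{i-1}$ is itself a candidate. Write $X=X_h$.

\begin{claim}\label{cl-nested}
If $1\le i\le h$ and $\partial(Z)\le2^{i-1}$, then $X_i\cap Z$ or $X_i\setminus Z$ has at most $2^{i+1}/(\gamma d)$ vertices.
\end{claim}

\begin{proof}
We have $\partial(X_i\cap Z)+\partial(X_i\setminus Z)\le\partial(X_i)+2\partial(Z)\le2^{i+1}$. If both sets were large, one of them would contradict the minimality of $X_i$. So the hypothesis of the theorem applies to one of them, and gives the bound.
\end{proof}

\subsubsection{A random set of branch vertices}

The degrees of the vertices of $X$ add up to at most $24d|X|+2^h\le25d|X|$. So at least half of these vertices have degree at most $50d$. For each $i$, fewer than $\sqrt d$ vertices of $X$ have more than $2^i/\sqrt d$ neighbours outside $X_i$. As $h\sqrt d=o(d)$, there is a set $U\subseteq X$ of size $\lceil N/3\rceil$ in which every vertex has degree at most $50d$ and, for each $i$, at most $2^i/\sqrt d$ neighbours outside $X_i$.

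Let $\theta=6/K$. We claim that there is a set $T\subseteq U$ of size $d+1$ with the following properties.
\begin{itemize}
\item[\textbf{B1}] $e(T,V(G)\setminus X_i)\le3\theta2^i$ for $1\le i\le h$.
\item[\textbf{B2}] $\deg(v,T)\le2\theta\deg(v,U)+\theta d$ for every $v\in V(G)$.
\end{itemize}
Select each vertex of $U$ independently with probability $\theta$, and use \eqref{eq-chernoff}. The expected number selected is at least $2d$, so at most $d$ are selected with probability at most $e^{-d/4}$. Each of the $h$ inequalities in \textbf{B1} fails for the selected set with probability at most $e^{-\theta\sqrt d}$. Each inequality in \textbf{B2} fails with probability at most $e^{-\theta d}$, and only the at most $50d|U|$ vertices with a neighbour in $U$ matter. These probabilities add up to $o(1)$. Both properties pass to subsets, so $T$ exists. Note that at most $100d^2$ edges meet $T$.

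\begin{claim}\label{cl-attach}
If $Z\subseteq V(G)\setminus T$ and $|X\setminus Z|>N/2$, then $e(T,Z)\le\partial_G(Z)/5$.
\end{claim}

\begin{proof}
Let $b=\partial_G(Z)$. Since $e(T,Z)\le\min\{b,100d^2\}$, we may assume that $1\le b\le500d^2$. Choose $i$ with $2b\le2^i<4b$, so that $1\le i\le h$. We have
\[
\frac{2^{i+1}}{\gamma d}\le\frac{8b}{\gamma d}\le\frac{4000d}{\gamma}\le\frac N2<|X_i\setminus Z| .
\]
By Claim~\ref{cl-nested}, the set $Z'=X_i\cap Z$ therefore satisfies $|Z'|\le8b/(\gamma d)$ and $|Z'|^2\le32000b/\gamma^2$. As $U\subseteq X_i$, an edge from $Z'$ to $U$ either lies inside $Z'$ or leaves $Z$. Thus $\sum_{v\in Z'}\deg(v,U)\le|Z'|^2+b$. Now \textbf{B1} and \textbf{B2} give
\begin{align*}
e(T,Z)&\le e(T,V(G)\setminus X_i)+\sum_{v\in Z'}\deg(v,T)\\
&\le12\theta b+2\theta(|Z'|^2+b)+\theta d|Z'|\le65000\,\theta b/\gamma^2\le b/5 .\qedhere
\end{align*}
\end{proof}

\subsubsection{Applying the main lemma}

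The set $Y=X\setminus T$ satisfies $\partial_G(Y)\le2100d^2\le D|Y|$. By Lemma~\ref{lem-extract}, $G[Y]$ contains a $(D,N)$-expander $H$. If $Z\subseteq V(G)\setminus T$ contains at most half of $V(H)$, then $|X\setminus Z|>N/2$. So by Claim~\ref{cl-attach},
\[
\partial_{G-T}(Z)=\partial_G(Z)-e(T,Z)\ge4e(T,Z).
\]
Since $(d+1)^2\le MD^2$, Lemma~\ref{lem-main} gives a strong $K_{d+1}$-immersion.\qed

\section{Sharpness of the bounds}\label{sec-sharp}

The first construction concerns the error term in Theorem~\ref{thm-avg}.

\begin{prop}\label{prop-avg}
Let $2\le s\le t\le k$ be integers, with $k$ larger than a suitable absolute constant. In each of the following cases there is a $K_{s,t}$-free graph with no $K_{k+2}$-immersion and with average degree at least $(1+c(t/k)^{1/(s-1)})k$:
\begin{itemize}
\item[(i)] $s=2$ or $t\ge\log k$, where $c>0$ is an absolute constant;
\item[(ii)] $t>(s-1)!$, where $c>0$ depends only on $s$ and $t$.
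\end{itemize}
\end{prop}

\begin{proof}
Suppose that $F$ is a $2k$-regular $K_{s,t}$-free bipartite graph with classes of size $n$. Keep $k$ of its vertices, and split every other vertex into two vertices of degree $k$. The two halves of a vertex are non-adjacent and have no common neighbour, so the new graph is $K_{s,t}$-free. It has only $k$ vertices of degree greater than $k$, and hence no $K_{k+2}$-immersion. Its average degree is $4nk/(4n-k)\ge(1+k/(4n))k$.

It therefore suffices to find $F$ with $n=O(k/\rho)$, where now $\rho=(t/k)^{1/(s-1)}$. A regular bipartite graph of degree greater than $2k$ will also do, as we can remove perfect matchings from it.

If $s=2$, take powers of two $q\in[2k,4k)$ and $h\in[t/2,t)$, and an additive subgroup $S$ of $\mathbb F_q$ of order $h$. Let both classes be $\mathbb F_q\times(\mathbb F_q/S)$, and join $(x,u)$ to $(y,v)$ if $xy+S=u+v$. This variant of F\"uredi's construction \cite{fur} is $q$-regular, two vertices have at most $h$ common neighbours, and $n=q^2/h\le32k/\rho$.

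If $s\ge3$ and $t>(s-1)!$, use the bipartite projective norm graph \cite{ars} over $\mathbb F_q$. It is $K_{s,t}$-free and $(q^{s-1}-1)$-regular, with $n=q^s-q^{s-1}$. Take a prime $q$ with $(2k)^{1/(s-1)}<q\le2(2k)^{1/(s-1)}$.

If $t\ge\log k$, let $p=e^{-10}\rho$ and $n=\lceil4k/p\rceil$, so that $n\le k^3\le e^{3t}$. Take a random bipartite graph with classes of size $n$ and edge probability $p$. The expected number of copies of $K_{s,t}$ is at most
\[
2n^s(enp^s/t)^t\le2(5e^{11-7s})^t\le1/8 .
\]
By the max-flow min-cut theorem, there is a $2k$-regular spanning subgraph provided that $e(A,B)\ge2k(|A|+|B|-n)$ for all subsets $A,B$ of opposite classes. Suppose that $a=|A|\le|B|$ and $a+|B|>n$. The mean of $e(A,B)$ is $pa|B|$, which is at least $4k(a+|B|-n)$ and at least $2ka$. By \eqref{eq-chernoff}, the condition fails for this pair with probability at most $e^{-ka/4}$. There are at most $2n^{2a}$ such pairs for each $a\ge1$, so the total failure probability is $o(1)$. Hence $F$ exists.
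\end{proof}

The second construction concerns the threshold in Theorem~\ref{thm-min}.

\begin{prop}\label{prop-min}
For all sufficiently large $t$ and all $2\le s\le t$, there is a $K_{s,t}$-free graph with minimum degree $d\ge1.001^st/50$ and no $K_{d+1}$-immersion.
\end{prop}

\begin{proof}
Let $m=\lfloor1.001^st/1000\rfloor$. Take three disjoint cliques $A_1$, $A_2$ and $Y_1\cup Y_2$, where $|A_i|=40m$, $|Y_i|=8m$ and $Y_1\cap Y_2=\varnothing$. Between $A_i$ and $Y_i$ put a bipartite graph with degrees $6m$ in $A_i$ and $30m$ in $Y_i$. The resulting graph has $n=96m$ vertices and is $(46m-1)$-regular.

Suppose that it has a $K_{45m}$-immersion with set of branch vertices $T$. By symmetry, at least half of $T$ lies in $A_1\cup Y_1$. Write $|T\setminus A_1|=wm$ and $|T\cap Y_1|=um$, so that $5\le w\le31$ and $u\le\min\{w,8\}$. The cut around $A_1\cup(Y_1\setminus T)$ has $(30u+(8-u)(8+u))m^2$ edges and is crossed by at least $w(45-w)m^2$ paths. Hence
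\[
w(45-w)\le64+30u-u^2 ,
\]
and the right side increases with $u\in[0,8]$. If $w\ge8$, this gives $296\le240$. If $w<8$, it gives $15w\le64$. Both are impossible.

Now delete each edge independently with probability $1/100$. By \eqref{eq-chernoff}, with probability $1-o(1)$ every vertex loses fewer than $m$ edges, and then the minimum degree is at least $45m\ge1.001^st/50$. As $n\le1.002^t$, the expected number of copies of $K_{s,t}$ that remain is at most
\[
n^s\big(0.99^s\,en/t\big)^t\le\big(\tfrac12(1.002\cdot0.99\cdot1.001)^s\big)^t\le2^{-t}.
\]
So some outcome has all the required properties.
\end{proof}

\end{document}
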